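\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{The space of Gowers and Maurey is sequentially minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}
We construct two intertwined equivalent block sequences in every block subspace of the original Gowers--Maurey space, as conjectured by Ferenczi and Schlumprecht, and we show that this space is sequentially minimal, locally minimal and tight.

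\section{Introduction}\label{sec1}

In 1994 W.T.~Gowers \cite{G1} answered Banach's hyperplane problem with the help of a criterion of P.G.~Casazza: a space with a basis is isomorphic to none of its proper subspaces, provided it has no block sequence
$$x_1<y_1<x_2<y_2<\cdots$$
for which $(x_n)$ is equivalent to $(y_n)$. Two sequences placed in this way are called {\em intertwined}. The space $GM$ of W.T.~Gowers and B.~Maurey \cite{GM} is also isomorphic to none of its proper subspaces. In that case the proof rests on Fredholm theory and on the fact that $GM$ is hereditarily indecomposable (HI), and it does not decide whether $GM$ satisfies Casazza's criterion.

This question determines the place of $GM$ in the classification program begun by Gowers \cite{G3} and continued by V.~Ferenczi and C.~Rosendal \cite{FR1}. A basis is {\em tight by range} if no block subspace embeds into a block subspace whose range is disjoint from its own. A basis of $X$ is {\em sequentially minimal} if every block subspace contains a block sequence $(u_l)$ such that every subspace of $X$ contains a sequence equivalent to a subsequence of $(u_l)$. By \cite{FR1} every Banach space has a subspace with a basis of one of these two kinds. The asymptotically unconditional variant of $GM$ defined in \cite{G2} is tight by range \cite{FR2}. On the other hand, V.~Ferenczi and Th.~Schlumprecht \cite{FS} defined a variant of $GM$ in which every block subspace contains two intertwined equivalent sequences, and obtained the first sequentially minimal HI space as a subspace of it. They conjectured \cite[Section 1.4]{FS} that such sequences also exist in every block subspace of $GM$ itself. We prove this conjecture in the following form.

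\begin{thm}\label{thm1.1}
There is an absolute constant $C$ such that any two block subspaces $X$ and $Y$ of $GM$ contain seminormalized block sequences $(x_n)\subset X$ and $(y_n)\subset Y$ with $x_1<y_1<x_2<y_2<\cdots$ and
$$\frac1C\Big\|\sum a_nx_n\Big\|\le\Big\|\sum a_ny_n\Big\|\le C\Big\|\sum a_nx_n\Big\|\quad\text{for all }(a_n)\in c_{00}.$$
\end{thm}

Every basic sequence in $GM$ has a block sequence equivalent to a block sequence of the unit vector basis. Taking $X=Y$, we see that no basic sequence in $GM$ satisfies Casazza's criterion, and that none is tight by range.

Our second result classifies $GM$ without passing to a subspace. Following \cite{FR1}, a space with a basis $(e_n)$ is {\em tight} if for every infinite dimensional space $W$ there are intervals $I_1<I_2<\cdots$ such that $W$ does not embed into $[e_n:n\notin\bigcup_{j\in A}I_j]$ for any infinite $A\subset\N$. A space is {\em locally minimal} if, for some constant $c$, each of its finite dimensional subspaces $c$-embeds into each of its infinite dimensional subspaces.

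\begin{thm}\label{thm1.2}
The space $GM$ is sequentially minimal, with an absolute bound on the constants of equivalence. It is also locally minimal and tight.
\end{thm}

Thus $GM$ belongs to class (2) in the list of \cite{FR1}, the class of tight and sequentially minimal HI spaces.

The plan of the proof of Theorem~\ref{thm1.1} is the one of \cite{FS}. One makes the sums of the differences $x_n-y_n$ much smaller than the sums of the $x_n$'s and of the $y_n$'s, and deduces that $x_n\mapsto x_n-y_n$ and $y_n\mapsto x_n-y_n$ define bounded operators. As in \cite{FS} we use the yardstick vectors of D.~Kutzarova and P.-K.~Lin \cite{KL}. The task is to carry out this plan with the special functionals of $GM$ as they are given. We show that for an arbitrary finite set of the weights used in the coding there is a bounded yardstick vector which is normed by each of these weights and is small for the other large ones. Such a vector can carry the next term of any finite number of special sequences. We arrange that these special sequences act in the same way on $x_n$ and on $y_n$, and the injectivity of the coding then controls all other special sequences.

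We finish this section with the notation and the definition of $GM$. Scalars are real, and subspaces are closed and infinite dimensional unless we say otherwise. For $x\in c_{00}$, $\ran x$ is the smallest interval containing $\supp x$, and $Ex$ is the restriction of $x$ to $E\subset\N$. We write $x<y$ if $\max\supp x<\min\supp y$. The same notation applies to functionals. The letters $E,E_i$ always denote intervals, and vectors chosen in block subspaces are finitely supported.

Let $f(t)=\log_2(t+1)$. Fix $J=\{j_1<j_2<\cdots\}\subset\N$ with $f(j_1)\ge256$ and $\log\log\log M'\ge4M^2$ whenever $M<M'$ are in $J$. Put $K=\{j_1,j_3,\ldots\}$ and $L=\{j_2,j_4,\ldots\}$. Let $\mathbf Q$ consist of the elements of $c_{00}$ whose coordinates are rationals in $[-1,1]$, and let $\sigma$ be an injection from the finite successive sequences in $\mathbf Q$ into $L$. (In \cite{GM} a growth condition is also imposed on $\sigma$. We will not need it.) Given a norm on $c_{00}$, put
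$$A_m^*=\Big\{\frac1{f(m)}\sum_{i=1}^mu_i^*:\ u_1^*<\cdots<u_m^*,\ \|u_i^*\|\le1\Big\}.$$
We say that the elements of $A_m^*$ have {\em weight} $m$. A {\em special sequence} of length $k\in K$ is a sequence $g_1<\cdots<g_k$ in $\mathbf Q$ with $g_1\in A^*_{j_{2k}}$ and $g_{i+1}\in A^*_{\sigma(g_1,\ldots,g_i)}$ for $1\le i<k$. The corresponding {\em special functional} is $f(k)^{-1/2}\sum_{i\le k}g_i$. Finally let
$$\Delta_m(x)=\sup_{E_1<\cdots<E_m}\sum_{i=1}^m\|E_ix\|\quad\text{and}\quad\|x\|_m=\frac{\Delta_m(x)}{f(m)}.$$
The space $GM$ is the completion of $c_{00}$ under the norm, constructed in \cite{GM}, which satisfies
\begin{equation}\label{norm}
\|x\|=\|x\|_\infty\vee\sup_{m\ge2}\|x\|_m\vee\sup\{|g(Ex)|:\ g\text{ special},\ E\text{ an interval}\}.
\end{equation}
Its unit vector basis $(e_n)$ is normalized and bimonotone. Our proofs use no other information about $GM$.

We will often use that $f(t^a)\ge af(t)$ for $t\ge1$ and $0<a\le1$, and the following weak consequences of the conditions on $J$:
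\begin{equation}\label{lac}
f\big((M')^{1/6}\big)\ge4^M\ \text{ for }M<M'\text{ in }J,\qquad\sum_{M\in J}\frac{6f(M)}{\sqrt M}\le1.
\end{equation}
In particular $(M')^{1/6}\ge16M$ and $\sqrt{f(M')}\ge M\ge f(M)$ for $M<M'$ in $J$.

\section{Existence of yardstick vectors in the subspaces of $GM$}\label{sec2}

In this section we build the vectors from which $x_n$ and $y_n$ will be assembled. Their properties are listed in Proposition~\ref{yard}. The three lemmas preceding it are versions of standard estimates from \cite{S1} and \cite{GM}.

Let $\cN$ consist of the following functionals $\psi$, each taken together with a {\em size} $m(\psi)$ and a number $\theta(\psi)$:
\begin{itemize}
\item the elements of $A_m^*$, $m\ge2$, with $m(\psi)=m$ and $\theta(\psi)=f(m)$;
\item the restrictions to intervals of special functionals of length $k$, with $m(\psi)=k$ and $\theta(\psi)=\sqrt{f(k)}$ (we call these special too);
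\item the coordinate functionals, with $m(\psi)=\theta(\psi)=\infty$.
\end{itemize}
By (\ref{norm}), $\|x\|=\sup_{\psi\in\cN}|\psi(x)|$. If $m=m(\psi)<\infty$, then
\begin{equation}\label{form}
|\psi(x)|\le\frac{\Delta_m(x)}{\theta(\psi)}\quad\text{and}\quad\theta(\psi)\ge\max\Big(\frac32,\sqrt{f(m)}\Big).
\end{equation}
Between a family of $n$ successive intervals and a family of $m$ successive intervals there are at most $n+m$ intersecting pairs. Hence
\begin{equation}\label{inc}
\Delta_m\Big(\sum_{i=1}^nu_i\Big)\le\sum_{i=1}^n\|u_i\|+m\max_i\|u_i\|\quad\text{if }u_1<\cdots<u_n.
\end{equation}

\begin{defn}
Let $C\ge1$. A finite or infinite block sequence $(w_j)$ is a {\em $C$-RIS} (rapidly increasing sequence) if there are positive integers $m_1<m_2<\cdots$ such that for all $j$
$$\Delta_{m_j}(w_j)\le C\quad\text{and}\quad\sqrt{f(m_j)}\ge\sum_{i<j}\|w_i\|_{\ell_1}.$$
\end{defn}

In particular $\|w_j\|\le C$. A $C$-RIS remains a $C$-RIS if we pass to a subsequence or change signs.

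\begin{lem}\label{exist}
Every block subspace of $GM$ contains an infinite normalized $2$-RIS.
\end{lem}

\begin{proof}
It is enough to find, for every $m$ and in every block subspace $X$, a normalized $w$ with $\Delta_m(w)\le2$. Let $n=3m$. Suppose that $\|\sum_{i\le n}u_i\|\le\frac23n\max\|u_i\|$ for all $u_1<\cdots<u_n$ in $X$. Then a sum of $n^d$ successive normalized vectors of $X$ has norm at most $(2n/3)^d$. By (\ref{norm}) its norm is at least $n^d/f(n^d)$, which is impossible for large $d$. So there are $u_1<\cdots<u_n$ in $X$ with $\max\|u_i\|=1$ whose sum $u$ has norm greater than $2m$. By (\ref{inc}), $\Delta_m(u)\le4m$, and we take $w=u/\|u\|$.
\end{proof}

\begin{lem}\label{ris}
If $(w_j)$ is a $C$-RIS, $(a_j)\in c_{00}$ and $\psi\in\cN$, then
$$\Big|\psi\Big(\sum a_jw_j\Big)\Big|\le C\Big(2\max|a_j|+\frac1{\theta(\psi)}\sum|a_j|\Big).$$
\end{lem}

\begin{proof}
This is clear for coordinate functionals. Otherwise let $t$ be the largest index with $m_t<m(\psi)$, or $t=0$ if there is none. For $j>t$ we have $|\psi(w_j)|\le C/\theta(\psi)$ by (\ref{form}). If $t\ge1$, then $|\psi(w_t)|\le C$. Moreover the coordinates of $\psi$ are then bounded by $1/\theta(\psi)\le1/\sqrt{f(m_t)}$, so $\sum_{j<t}|\psi(w_j)|\le1\le C$.
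\end{proof}

\begin{lem}\label{growth}
There is an absolute constant $C_0\ge1$ such that every $C$-RIS $(w_j)$ has the following properties.
\begin{itemize}
\item[a)] If $\#A=n\ge1$, then $\|\sum_{j\in A}w_j\|\le C_0Cn/\sqrt{f(n)}$.
\item[b)] Let $M\in J\setminus\{j_1\}$. If $M\in K$, assume in addition that every special $\psi\in\cN$ of size $M$ satisfies
$$\Big|\psi\Big(\sum_{j\in B}w_j\Big)\Big|\le C\frac{\#B}{f(\#B)}\quad\text{whenever }1\le\#B\le M.$$
If $\#A=n\in[\sqrt M,M]$, then $\|\sum_{j\in A}w_j\|\le C_0Cn/f(n)$.
\end{itemize}
\end{lem}

We prove Lemma~\ref{growth} at the end of the section.

\begin{defn}
Let $\Lambda=\{M_1<\cdots<M_N\}$ be a non-empty finite subset of $L$. Order the pairs $(c,i)$, $1\le c\le N$, $1\le i\le M_c$, so that $i/M_c$ is non-decreasing, and let $(w_{c,i})$ be a normalized $2$-RIS in this order. We call
$$z=\sum_{c=1}^Nb_c,\quad\text{where}\quad b_c=\frac{f(M_c)}{M_c}\sum_{i=1}^{M_c}w_{c,i},$$
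a {\em yardstick vector} for $\Lambda$.
\end{defn}

By Lemma~\ref{exist} every block subspace contains a yardstick vector for every $\Lambda$. Vectors of this form were introduced in Schlumprecht's space in \cite{KL}, and are studied further in \cite[Section 2]{FS}.

\begin{pro}\label{yard}
There is an absolute constant $C_1\ge1$ such that every yardstick vector $z$ for a set $\Lambda$ satisfies the following.
\begin{itemize}
\item[a)] $\Delta_m(z)\le C_1$ whenever $m^6\le\min\Lambda$. In particular $\|z\|\le C_1$.
\item[b)] For every $M\in\Lambda$ there is $g\in A_M^*$ with $\supp g\subset\ran z$ and $g(z)=1$.
\item[c)] $\|z\|_M\le C_1/f(M)+(\min\Lambda)^{-1/2}$ for every $M\in L\setminus\Lambda$.
\end{itemize}
\end{pro}

\begin{proof}
Let $w^*_{c,i}$ be a functional of norm one, supported in $\ran w_{c,i}$, with $w_{c,i}^*(w_{c,i})=1$. Then
\begin{equation}\label{bio}
b_c^*=\frac1{f(M_c)}\sum_{i=1}^{M_c}w^*_{c,i}\in A^*_{M_c}\quad\text{and}\quad b_c^*(b_d)=\delta_{cd},
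\end{equation}
which proves (b).

For a real interval $I=(\alpha,\beta]\subset(0,1]$ of length $|I|$ put
$$b_c^I=\frac{f(M_c)}{M_c}\sum_{i:\ i/M_c\in I}w_{c,i}\quad\text{and}\quad z_c^I=\sum_{d\ge c}b_d^I.$$
Let $\tau_c=M_c^{-1/3}$, $\eta_c=6f(M_c)M_c^{-2/3}$ and $B_c=32C_0+\sum_{d\ge c}\eta_d$. By (\ref{lac}), $B_c\le32C_0+1$. We claim that
\begin{equation}\label{y1}
\|z_c^I\|\le B_c|I|\quad\text{whenever }|I|\ge\tau_c.
\end{equation}
If (\ref{y1}) holds for some $c$, we can cut $I$ into intervals of length between $\tau_c$ and $2\tau_c$ and apply (\ref{inc}). This gives, for the same $c$ and all $m$,
\begin{equation}\label{y2}
\Delta_m(z_c^I)\le B_c(|I|+2m\tau_c)\quad\text{whenever }|I|\ge\tau_c.
\end{equation}

We need two estimates for a single component. If $|I|\ge\tau_c$, the number $n$ of terms of $b_c^I$ satisfies $\sqrt{M_c}\le n\le\min(M_c,2|I|M_c)$. Thus $f(n)\ge f(M_c)/2$, and Lemma~\ref{growth}(b) gives
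\begin{equation}\label{y3}
\|b_c^I\|\le8C_0|I|.
\end{equation}
Secondly, by Lemma~\ref{ris},
\begin{equation}\label{y4}
|\psi(b_c^I)|\le\frac{6f(M_c)}{M_c}=\eta_c\tau_c\quad\text{if }\psi\in\cN\text{ and }\theta(\psi)\ge M_c.
\end{equation}

We prove (\ref{y1}) by downward induction on $c$. For $c=N$ it follows from (\ref{y3}). Let $c<N$, $|I|\ge\tau_c$ and $\psi\in\cN$. If $m(\psi)\le M_{c+1}^{1/6}$, then
$$2m(\psi)\tau_{c+1}\le2M_{c+1}^{-1/6}\le|I|/8.$$
So (\ref{y3}), (\ref{form}) and (\ref{y2}) for $c+1$ yield
$$|\psi(z_c^I)|\le8C_0|I|+\frac23\cdot\frac98B_{c+1}|I|\le B_{c+1}|I|.$$
If $m(\psi)>M_{c+1}^{1/6}$, then $\theta(\psi)\ge M_c$ by (\ref{lac}). In this case (\ref{y4}) and the induction hypothesis give $|\psi(z_c^I)|\le(\eta_c+B_{c+1})|I|=B_c|I|$. This proves (\ref{y1}).

Put $C_1=2(32C_0+1)$. Taking $I=(0,1]$ in (\ref{y2}) we get
\begin{equation}\label{y5}
\Delta_m\Big(\sum_{d\ge c}b_d\Big)\le C_1\quad\text{if }m^6\le M_c,
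\end{equation}
and the case $c=1$ is (a). Now let $M\in L\setminus\Lambda$. By (\ref{y5}) and (\ref{lac}), $\|\sum_{M_d>M}b_d\|_M\le C_1/f(M)$. If $M_d<M$, then $f(M)\ge M_d$, so $\|b_d\|_M\le6f(M_d)/M_d$ by (\ref{y4}). By (\ref{lac}) these last numbers add up to at most $M_1^{-1/2}$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{growth}]
We treat both parts together. For (a) put $F=\sqrt f$ and $n_0=1$, and let $M$ be any positive integer. For (b) put $F=f$ and $n_0=M_-^{10}$, where $M_-$ is the predecessor of $M$ in $J$. We first check that
\begin{equation}\label{g1}
\Big|\psi\Big(\sum_{j\in A}w_j\Big)\Big|\le\frac{12Cn}{F(n)}\quad\text{if }n_0<n=\#A\le M\text{ and }m(\psi)>n^{1/10}.
\end{equation}
Since $n\ge F(n)$, this follows from Lemma~\ref{ris} whenever $\theta(\psi)\ge F(n)/10$. In case (a) that inequality always holds. In case (b) it holds if $\psi$ is not special, and by (\ref{lac}) it holds if $\psi$ is special of size greater than $M$. As $m(\psi)>M_-$, the only other possibility is that $\psi$ is special of size $M$, and this is covered by the hypothesis.

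Choose an absolute constant $D\ge12$ with $100\,n^{17/20}\le Dn/f(n)$ for all $n$, and put
$$H(n)=\frac1{F(n)}\Big(D+\frac{f(n_0)^{4/3}}{f(n)^{1/3}}\Big).$$
Let $\beta<\infty$ be the least number such that $\|\sum_{j\in A}w_j\|\le\beta CnH(n)$ whenever $1\le n=\#A\le M$. We show that $\beta\le1$.

Fix such a set $A$, and let $w=\sum_{j\in A}w_j$ and $\psi\in\cN$. If $n\le n_0$, then $H(n)\ge1$, so $|\psi(w)|\le CnH(n)$. The same bound holds by (\ref{g1}) if $n>n_0$ and $m(\psi)>n^{1/10}$. Suppose that $m=m(\psi)\le n^{1/10}$, and let $E_1<\cdots<E_m$. Each $E_i$ contains the ranges of some number $n_i$ of the vectors $w_j$, $j\in A$, and meets the ranges of at most two others. Here $\sum n_i\le n$. If $n_i\ge n^{3/4}$, then $H(n_i)\le(4/3)^{4/3}H(n)$. For the other $i$ we use the triangle inequality. Since $\frac23(\frac43)^{4/3}<0.98$, (\ref{form}) gives
\begin{align*}
|\psi(w)|&\le\frac23C\Big(\beta\Big(\frac43\Big)^{4/3}nH(n)+m(n^{3/4}+2)\Big)\\
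&\le C\big(0.98\,\beta nH(n)+2n^{17/20}\big)\le(0.98\,\beta+0.02)\,CnH(n).
\end{align*}
Thus $\beta\le\max(1,\,0.98\,\beta+0.02)$, and so $\beta\le1$.

In case (a), $H(n)\le(D+1)/F(n)$ for all $n$. In case (b) this holds for $n\ge\sqrt M$, because then $f(n)\ge4^{M_-}\ge f(n_0)^4$. So $C_0=D+1$ works.
\end{proof}

\section{The construction of intertwined equivalent sequences in $GM$}\label{sec3}

We now turn to Theorem~\ref{thm1.1}, beginning with a condition which implies that two sequences are equivalent. It is an elementary instance of the domination arguments of \cite{AOST}, \cite{S2} and \cite{FS}.

\begin{pro}\label{dom}
Let $(x_n)$ and $(y_n)$ be sequences in a Banach space such that $v_n=x_n-y_n$ has norm at most $B$ for all $n$. Assume that for every $s\ge1$ there is $p_s\in\N$ with the following two properties.
\begin{itemize}
\item[a)] $\|\sum_{n\in A}\pm v_n\|\le4^{-s}(\#A+p_s)$ for all finite sets $A$ and all signs.
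\item[b)] If $A\subset[s,\infty)$, $\#A\le p_s$ and $(a_n)\in c_{00}$, then
$$\sum_{n\in A}|a_n|\le2^{s+1}\min\Big(\Big\|\sum_{n=1}^\infty a_nx_n\Big\|,\Big\|\sum_{n=1}^\infty a_ny_n\Big\|\Big).$$
\end{itemize}
Then each of $\|\sum a_nx_n\|$ and $\|\sum a_ny_n\|$ is at most $8B+17$ times the other.
\end{pro}

\begin{proof}
Let $\mu$ be the minimum appearing in (b). The case $s=1$ shows that $|a_n|\le4\mu$ for all $n$. Let $\psi$ be a functional of norm at most one, and put $A_s=\{n:|\psi(v_n)|>2\cdot4^{-s}\}$. By (a), $\#A_s\le p_s$. Hence by (b)
$$\sum_{n\in A_s}|a_n|\le\big(4(s-1)+2^{s+1}\big)\mu\le2^{s+2}\mu.$$
For $n\in A_s\setminus A_{s-1}$, $s\ge2$, we have $|\psi(v_n)|\le8\cdot4^{-s}$. Therefore
$$\Big|\psi\Big(\sum a_nv_n\Big)\Big|\le8B\mu+\sum_{s\ge2}8\cdot4^{-s}2^{s+2}\mu=(8B+16)\mu.$$
So $\|\sum a_nx_n-\sum a_ny_n\|\le(8B+16)\mu$.
\end{proof}

We will take care of each $s$ by means of special sequences of a single length. Fix $k\in K$ for the moment. A {\em path} is a proper initial segment $h=(g_1,\ldots,g_l)$ of a special sequence of length $k$. For the empty path we write $\sigma(\emptyset)=j_{2k}$, so that $\sigma(h)$ is always the weight of the next term. Each set $\mathbf Q\cap A_M^*$ has elements supported arbitrarily far out. So any sequence of fewer than $k$ terms which obeys the rules for a special sequence is a path. The functional
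$$\psi_h=\frac1{\sqrt{f(k)}}\sum_{i=1}^lg_i$$
belongs to $\cN$, and hence $\|\psi_h\|\le1$.

The injectivity of $\sigma$ has two simple consequences. The first one lets us make the next weight as large as we wish.
\begin{itemize}
\item[(P)] Let $h$ be a path, let $g\in A^*_{\sigma(h)}$ be non-zero and supported after $h$, and let $t\in\N$. Then arbitrarily close to $g$ there is $g'\in\mathbf Q\cap A^*_{\sigma(h)}$ with $\supp g'=\supp g$ and $\sigma(h,g')>t$.
\end{itemize}
Indeed, for $0<\eta<1$ every functional with the same support as $g$ which is close enough to $(1-\eta)g$ lies in $A^*_{\sigma(h)}$. So every neighborhood of $g$ contains infinitely many elements of $\mathbf Q\cap A^*_{\sigma(h)}$ with that support.

Secondly, there is $N_k\in\N$ such that
\begin{equation}\label{far}
f(\sigma(g_1,\ldots,g_l))\ge k\quad\text{whenever }\max\supp g_l>N_k,
\end{equation}
because $f(\sigma(h))<k$ for only finitely many $h$. This kind of observation was used in \cite{AS} to compute the spreading model of the basis of $GM$. Together with Proposition~\ref{yard}(c) it determines how a special functional acts on yardstick vectors.

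\begin{lem}\label{branch}
Let $\cH$ be a set of non-empty paths supported after $N_k$. Let $z_1<\cdots<z_n$ be yardstick vectors, supported after $N_k$, for sets $\Lambda_l\subset\sigma(\cH)$ with $\min\Lambda_l\ge k^2$. Put $u=\sum_{l\le n}\pm z_l$. Then for every special functional $g$ of length $k$ there is $h\in\cH\cup\{\emptyset\}$ such that for all intervals $E$
$$|g(Eu)-\psi_h(Eu)|\le\frac1{\sqrt{f(k)}}\Big(\|u\|+2C_1\Big(1+\frac nk\Big)\Big).$$
\end{lem}

\begin{proof}
Let $(g_1,\ldots,g_k)$ be the special sequence defining $g$. If it has an initial segment in $\cH$, let $h=(g_1,\ldots,g_{t-1})$ be the longest one. Otherwise let $h=\emptyset$, and let $t$ be the first index with $\max\supp g_t>N_k$. (If there is no such index, then $g(Eu)=0$ and we are done.) In both cases
$$f(k)^{-1/2}\sum_{j<t}g_j(Eu)=\psi_h(Eu)\quad\text{and}\quad|g_t(Eu)|\le\|u\|.$$
Let $j>t$ and $M=\sigma(g_1,\ldots,g_{j-1})$. Then $f(M)\ge k$ by (\ref{far}), and $M\notin\sigma(\cH)$ because $\sigma$ is injective. By Proposition~\ref{yard}(c),
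$$|g_j(Ez_l)|\le\|z_l\|_M\le\frac{2C_1}k\quad\text{for all }l.$$
The ranges of $g_j$ and $z_l$ intersect for at most $k+n$ pairs $(j,l)$, and the estimate follows.
\end{proof}

Put $p=p(k)=\lfloor\sqrt k/2\rfloor$. Then $p(2p+1)<k$, $p\ge k^{1/3}$ and $p\ge\sqrt{f(k)}$. A {\em pattern} of length $n$ is an element $\e\in\{-1,0,1\}^n$ with at most $p$ non-zero terms.

We now describe a recursive procedure, which we call a {\em $k$-construction}. Its stage $n$ produces yardstick vectors $z_{n,1}<\cdots<z_{n,2p}$, and a path $h(\e)$ for every pattern $\e$ of length $n$. The empty pattern gets the empty path. We say that a vector or functional is {\em new} if it is supported after $N_k$ and after all vectors and functionals chosen earlier.

At stage $n$ write $\e'=(\e_1,\ldots,\e_{n-1})$. If $\e_n=0$ we put $h(\e)=h(\e')$. The patterns with $\e_n\ne0$ form a finite non-empty set $P_n$, and we treat them simultaneously.

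\medskip
\noindent{\em Step $0$.} For each $\e\in P_n$ append to $h(\e')$ a new element of $\mathbf Q\cap A^*_{\sigma(h(\e'))}$, and call the resulting path $h_0(\e)$. The appended functional will vanish on all our vectors. Its only role is to produce a large weight.

\medskip
\noindent{\em Step $i$, for $1\le i\le2p$.} Choose a new yardstick vector $z_{n,i}$ for the set
$$\Lambda_{n,i}=\{\sigma(h_{i-1}(\e)):\e\in P_n\}.$$
For each $\e\in P_n$ use Proposition~\ref{yard}(b) and (P) to find $g\in\mathbf Q\cap A^*_{\sigma(h_{i-1}(\e))}$ with
\begin{equation}\label{act}
\supp g\subset\ran z_{n,i}\quad\text{and}\quad|g(z_{n,i})-\e_n|\le1/k,
\end{equation}
and put $h_i(\e)=(h_{i-1}(\e),g)$.

\medskip
The stage ends with $h(\e)=h_{2p}(\e)$. Every non-zero term of a pattern contributes $2p+1$ functionals, so all these sequences have fewer than $k$ terms.

We impose one more requirement in Steps $i=0,\ldots,2p-1$. Before appending the functionals, choose an integer $m$, larger than those chosen before, such that $\sqrt{f(m)}$ exceeds the sum of the $\ell_1$-norms of the yardstick vectors built so far. Then use (P) to ensure that $\sigma(h_i(\e))\ge\max(m^6,k^2)$ for all $\e\in P_n$. By Proposition~\ref{yard}(a) this guarantees that
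\begin{equation}\label{isris}
(z_{n,i})\text{ is a $C_1$-RIS in the lexicographic order, and }\min\Lambda_{n,i}\ge k^2.
\end{equation}
Each $z_{n,i}$ can be taken in any block subspace we like, and every new object can be placed as far out as we like. Define
$$x_n^k=\frac{\sqrt{f(k)}}p\sum_{i=1}^pz_{n,i},\qquad y_n^k=\frac{\sqrt{f(k)}}p\sum_{i=p+1}^{2p}z_{n,i},\qquad v_n^k=x_n^k-y_n^k.$$

\begin{pro}\label{level}
There are an absolute constant $C_2$ and numbers $D(\delta)$, depending only on $\delta>0$, such that the following hold for every $k\in K$ and every $k$-construction.
\begin{itemize}
\item[a)] Let $\e$ be a pattern, extended by zeros, and let $\psi=\psi_{h(\e)}$. If $\e_n=0$, then $\psi(x_n^k)=\psi(y_n^k)=0$. If $\e_n\ne0$, then both $\psi(x_n^k)$ and $\psi(y_n^k)$ are within $1/k$ of $\e_n$.
\item[b)] $\Delta_m(v_n^k)\le C_2$ for $m\le\sqrt p$. In particular $v_n^k$, $x_n^k$ and $y_n^k$ have norm at most $C_2$.
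\item[c)] $\|\sum_{n\in A}\pm v_n^k\|\le\delta\,\#A+D(\delta)$ for all $\delta>0$, all finite sets $A$ and all signs.
\end{itemize}
\end{pro}

It is essential that $D(\delta)$ does not depend on $k$. Before proving the proposition we deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm1.1}]
For $s\ge1$ choose $k_s\in K$ so that $p_s=p(k_s)$ is at least $4^sD(4^{-s})$. We run a $k_s$-construction for every $s$, numbering its stages $s,s+1,\ldots$, and we interleave these constructions as follows. Round $n$ consists of two halves.
\begin{itemize}
\item In the first half we perform, for $s=1,\ldots,n$ in turn, Steps $0,\ldots,p_s$ of stage $n$ of the $s$th construction, with yardstick vectors in $X$.
\item In the second half we perform, for $s=1,\ldots,n$ in turn, the remaining steps of that stage, with yardstick vectors in $Y$.
\end{itemize}
The word ``new'' now refers to the objects chosen earlier in all the constructions. In particular the functionals of one construction vanish on the vectors of every other one. Denoting the vectors of the $s$th construction by $x_n^{(s)}$ and $y_n^{(s)}$, we put
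$$x_n=\sum_{s=1}^n2^{-s}x_n^{(s)}\in X\quad\text{and}\quad y_n=\sum_{s=1}^n2^{-s}y_n^{(s)}\in Y.$$
Then $x_1<y_1<x_2<y_2<\cdots$, and the vectors $x_n$, $y_n$ and $v_n=x_n-y_n$ have norm at most $C_2$.

We verify the assumptions of Proposition~\ref{dom}. Since $\sum2^{-s}=1$, Proposition~\ref{level}(c) gives $\|\sum_{n\in A}\pm v_n\|\le\delta\,\#A+D(\delta)$ for every $\delta>0$. With $\delta=4^{-s}$ this is assumption (a).

Next let $A\subset[s,\infty)$, $\#A\le p_s$ and $(a_n)\in c_{00}$. Let $\e$ be a pattern of the $s$th construction whose support is $A$ and which satisfies $\e_na_n=|a_n|$ for $n\in A$. By Proposition~\ref{level}(a),
$$\Big\|\sum a_nx_n\Big\|\ge\psi_{h(\e)}\Big(\sum a_nx_n\Big)\ge2^{-s}\Big(1-\frac1{k_s}\Big)\sum_{n\in A}|a_n|\ge2^{-s-1}\sum_{n\in A}|a_n|,$$
and the same holds for $(y_n)$. This is assumption (b). It also shows that $\|x_n\|,\|y_n\|\ge1/4$. The theorem follows, with $C=8C_2+17$.
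\end{proof}

\begin{proof}[Proof of Proposition~\ref{level}]
We omit the superscript $k$. Suppose that $\e_n\ne0$. Then exactly one term of $h(\e)$ has support meeting $\ran z_{n,i}$, and this term satisfies (\ref{act}). If $\e_n=0$, there is no such term. This proves (a).

If $t\ge\sqrt p$, then $f(t)\ge f(k)/6$. By (\ref{isris}) and Lemma~\ref{growth}(a), a signed sum of $t$ of the vectors $\frac{\sqrt{f(k)}}pz_{n,i}$ then has norm at most $3C_0C_1t/p$. Split the $2p$ terms of $v_n$ into consecutive groups, each having between $\sqrt p$ and $3\sqrt p$ terms. By (\ref{inc}),
$$\Delta_m(v_n)\le3C_0C_1\Big(2+\frac{3m}{\sqrt p}\Big).$$
So (b) holds with $C_2=15C_0C_1$.

For (c) let $u=\sum_{n\in A}\pm v_n$ and $r=\#A\ge1$. Thus $u$ is $\sqrt{f(k)}/p$ times a signed sum of $2pr$ of the vectors $z_{n,i}$, and $\|u\|\le C_2r$. We claim that there is an absolute constant $C_3$ such that
\begin{equation}\label{big}
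|\psi(u)|\le C_3\Big(1+\frac r{\sqrt{f(k)}}\Big)\quad\text{for all }\psi\in\cN\text{ with }m(\psi)>\sqrt p.
\end{equation}

\noindent{\em Case 1: $\psi$ is not a special functional of size $k$.} We have $\sqrt p\ge k^{1/6}$, and this exceeds every element of $J$ smaller than $k$. So $\psi$ is either not special, or special of size greater than $k$. In both cases $\theta(\psi)\ge f(k)/6$, and Lemma~\ref{ris} gives
$$|\psi(u)|\le C_1\frac{\sqrt{f(k)}}p\Big(2+\frac{12pr}{f(k)}\Big)\le C_1\Big(2+\frac{12r}{\sqrt{f(k)}}\Big).$$

\noindent{\em Case 2: $\psi$ is the restriction to an interval $E$ of a special functional of length $k$.} Apply Lemma~\ref{branch} to the set $\cH$ of all paths $h_i(\e)$ with $0\le i<2p$ and $\e\in\bigcup_nP_n$. We obtain $h\in\cH\cup\{\emptyset\}$ with
$$|\psi(u)|\le|\psi_h(Eu)|+\frac{C_2r}{\sqrt{f(k)}}+\frac{2C_1}p\Big(1+\frac{2pr}k\Big).$$
If $h=\emptyset$, the first term is zero. Otherwise $h=h_i(\e)$ with $\e\in P_l$ for some $l$. For $n>l$ we have $\psi_h(v_n)=0$. For $n<l$ we have $\psi_h(v_n)=\psi_{h(\e)}(v_n)$, and the contributions of $x_n$ and $y_n$ cancel: by (a), $|\psi_h(v_n)|\le2/k$. Moreover $Ev_n\in\{0,v_n\}$ for all but at most two values of $n$. Since $\|\psi_h\|\le1$, it follows that
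$$|\psi_h(Eu)|\le3C_2+\frac{2r}k.$$
This completes the proof of (\ref{big}).

Now fix $\delta>0$. Suppose first that $\sqrt{f(k)}<2C_3/\delta$. Then Lemma~\ref{growth}(a) gives
\begin{equation}\label{smallk}
\|u\|\le C_0C_1\frac{\sqrt{f(k)}}p\cdot\frac{2pr}{\sqrt{f(2pr)}}\le\frac{4C_0C_1C_3}\delta\cdot\frac r{\sqrt{f(r)}}.
\end{equation}

Suppose next that $\sqrt{f(k)}\ge2C_3/\delta$. Choose $m_0\ge2$ with $C_2/\sqrt{f(m_0)}\le\delta/2$, and then $\alpha\in(0,1)$ with $m_0^{1-\alpha}\le9/8$. Both depend only on $\delta$. If $m(\psi)>m_0$, then
\begin{equation}\label{mid}
|\psi(u)|\le\frac{\delta r}2+C_3.
\end{equation}
Indeed, this follows from (\ref{big}) if $m(\psi)>\sqrt p$, and from (b) and (\ref{form}) otherwise.

Fix $R\in\N$, and let $\beta\ge0$ be the least number such that $\|u\|\le\delta r/2+\beta r^\alpha$ for all signed sums $u$ as above with $1\le r\le R$. Consider such a sum, and suppose that $m=m(\psi)\le m_0$. Given $E_1<\cdots<E_m$, let $r_i$ be the number of $n\in A$ with $\ran v_n\subset E_i$. Each $E_i$ meets the ranges of at most two further terms of $u$, and $\sum r_i^\alpha\le m_0^{1-\alpha}r^\alpha$ by concavity. Hence by (\ref{form})
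$$|\psi(u)|\le\frac23\Big(\frac{\delta r}2+\frac98\beta r^\alpha+2m_0C_2\Big)\le\frac{\delta r}2+\Big(\frac34\beta+2m_0C_2\Big)r^\alpha.$$
Together with (\ref{mid}) this gives $\beta\le\max(C_3,\frac34\beta+2m_0C_2)$. As $R$ was arbitrary, we conclude that for all $r$
\begin{equation}\label{largek}
\|u\|\le\frac{\delta r}2+\max(C_3,8m_0C_2)\,r^\alpha.
\end{equation}

The right hand sides of (\ref{smallk}) and (\ref{largek}) depend only on $\delta$ and $r$, and both are at most $\delta r$ when $r$ is large. This proves (c).
\end{proof}

\section{Sequential minimality and tightness of $GM$}\label{sec4}

In this section we prove the three assertions of Theorem~\ref{thm1.2}. Sequential minimality could be deduced from Theorem~\ref{thm1.1} and the dichotomies of \cite{FR1}. We argue directly, which also gives the uniform constant. We use the standard fact that every subspace of $GM$ contains a subspace which is $2$-isomorphic to the span of a block sequence with rational coordinates.

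\begin{proof}[Proof of Theorem~\ref{thm1.2}: sequential minimality]
Fix a block subspace $X$ and consider the procedure in the proof of Theorem~\ref{thm1.1}. A {\em position} is the record of all choices made in finitely many complete rounds. A {\em half position} is a position followed by the first half of the next round. Here we require that the first halves use yardstick vectors in $X$, but we put no restriction on the subspaces used in the second halves. Every position extends to a half position whose last vector $x_n$ is supported as far out as we wish.

Let $\rho$ be a half position and let $F$ be a finite set of finitely supported vectors with rational coordinates. If the round can be completed with yardstick vectors in the span of $F$, fix one such completion and call it $\pi(\rho,F)$. For each $\rho$ there are only countably many positions of this form. So by a diagonal enumeration we can choose half positions $\rho_1,\rho_2,\ldots$, with last vectors $u_1<u_2<\cdots$ in $X$, such that
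\begin{itemize}
\item $\rho_1$ extends the empty position, and
\item every position $\pi(\rho_l,F)$ is extended, by one half round, to some $\rho_{l'}$ with $l'>l$.
\end{itemize}

Let $Y$ be spanned by a block sequence with rational coordinates. Any half position can be completed with yardstick vectors in $Y$, and these lie in the span of a finite subset $F$ of that block sequence. Hence there are $1=l_1<l_2<\cdots$ and finite sets $F_n\subset Y$ such that $\rho_{l_{n+1}}$ extends $\pi(\rho_{l_n},F_n)$ by one half round. Together they form a full run of the procedure for $X$ and $Y$, in which $x_n=u_{l_n}$. By the proof of Theorem~\ref{thm1.1}, $(u_{l_n})$ is equivalent to a sequence in $Y$, with an absolute constant. Consequently every subspace of $GM$ contains a sequence equivalent, with an absolute constant, to a subsequence of $(u_l)$.
\end{proof}

As in \cite{KL} and \cite{FS}, yardstick vectors also produce copies of $\ell_\infty^N$.

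\begin{proof}[Proof of Theorem~\ref{thm1.2}: local minimality]
Let $z=b_1+\cdots+b_N$ be a yardstick vector built on a RIS in a given block subspace. Every vector $\sum\pm b_c$ is again a yardstick vector. By Proposition~\ref{yard}(a), convexity and (\ref{bio}),
$$\max_c|a_c|\le\Big\|\sum_{c=1}^Na_cb_c\Big\|\le C_1\max_c|a_c|.$$
So every subspace of $GM$ contains a $2C_1$-isomorphic copy of $\ell_\infty^N$ for each $N$. It therefore contains a $4C_1$-isomorphic copy of every finite dimensional space.
\end{proof}

The last part adapts the method used in \cite{GM} and \cite{FR2} to show that an operator is unbounded.

\begin{proof}[Proof of Theorem~\ref{thm1.2}: tightness]
We only need to consider spaces $W$ which embed into $GM$. Such a space contains a copy of $[w_j:j\in\N]$ for some normalized $2$-RIS $(w_j)$. We show that the intervals $I_j=\ran w_j$ have the required property. If not, then after passing to a subsequence we have an isomorphic embedding $T:[w_j:j\in\N]\to GM$ such that all vectors in its image vanish on all the $I_j$'s. We may assume that $\|Tw_j\|\ge4$.

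By Lemma~\ref{growth}(a), $(w_j)$ is weakly null, and hence so is $(Tw_j)$. Passing to a further subsequence we find intervals $E_1<E_2<\cdots$ with $I_j\subset E_j$ and $\|Tw_j-E_jTw_j\|\le2^{-j}$. The set $E_j\setminus I_j$ consists of at most two intervals. So there is a functional $u_j^*$ of norm one, supported in $E_j\setminus I_j$, with $u_j^*(Tw_j)\ge3/2$.

Fix $k\in K\setminus\{j_1\}$. We choose a special sequence $(g_1,\ldots,g_k)$ and vectors $z_2<\cdots<z_k$ recursively. Let $g_1\in\mathbf Q\cap A^*_{j_{2k}}$ be supported after $N_k$. For $i\ge2$ put $M_i=\sigma(g_1,\ldots,g_{i-1})$. Choose a set $B_i$ of $M_i$ indices, larger than those used before, such that the intervals $E_j$, $j\in B_i$, lie after $g_{i-1}$. Put
$$z_i=\frac{f(M_i)}{M_i}\sum_{j\in B_i}w_j\quad\text{and}\quad z_i'=\frac{f(M_i)}{M_i}\sum_{j\in B_i}E_jTw_j.$$
Let $g_i\in\mathbf Q\cap A^*_{M_i}$ have the same support as $f(M_i)^{-1}\sum_{j\in B_i}u_j^*$, and be so close to it that $g_i(z_i')\ge1$. Each $z_i$ is a yardstick vector for $\{M_i\}$. Using (P) as in Section~\ref{sec3}, we arrange that $M_i\ge k^2$ and that $(z_i)_{i=2}^k$ is a $C_1$-RIS. Since $\|\sum(Tz_i-z_i')\|\le1$, the special functional defined by $(g_i)$ shows that
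\begin{equation}\label{low}
\Big\|T\Big(\sum_{i=2}^kz_i\Big)\Big\|\ge\frac{k-1}{\sqrt{f(k)}}-1.
\end{equation}

Now let $u$ be the sum of $n\ge1$ of the $z_i$'s, and apply Lemma~\ref{branch} with $\cH=\{(g_1,\ldots,g_i):1\le i<k\}$. The supports of the $g_i$'s are disjoint from that of $u$, so the term $\psi_h(Eu)$ vanishes. Using also Lemma~\ref{growth}(a), we get for every special $\psi\in\cN$ of size $k$
$$|\psi(u)|\le\frac{\|u\|+4C_1}{\sqrt{f(k)}}\le5C_0C_1\frac n{f(n)}.$$
Thus Lemma~\ref{growth}(b) applies with $M=k$ and $C=5C_0C_1$, and gives
$$\Big\|\sum_{i=2}^kz_i\Big\|\le5C_0^2C_1\frac{k-1}{f(k-1)}.$$
For large $k\in K$ this and (\ref{low}) contradict the boundedness of $T$.
\end{proof}

\begin{thebibliography}{AOST}

\bibitem[AOST]{AOST} G.~Androulakis, E.~Odell, Th.~Schlumprecht and N.~Tomczak-Jaegermann, {\em On the structure of the spreading models of a Banach space}, Canad. J. Math. {\bf 57} (2005), 673--707.

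\bibitem[AS]{AS} G.~Androulakis and Th.~Schlumprecht, {\em Strictly singular, non-compact operators exist on the space of Gowers and Maurey}, J. London Math. Soc. (2) {\bf 64} (2001), 655--674.

\bibitem[FR1]{FR1} V.~Ferenczi and C.~Rosendal, {\em Banach spaces without minimal subspaces}, J. Funct. Anal. {\bf 257} (2009), 149--193.

\bibitem[FR2]{FR2} V.~Ferenczi and C.~Rosendal, {\em Banach spaces without minimal subspaces -- Examples}, Ann. Inst. Fourier {\bf 62} (2012), 439--475.

\bibitem[FS]{FS} V.~Ferenczi and Th.~Schlumprecht, {\em Subsequential minimality in Gowers and Maurey spaces}, Proc. London Math. Soc. (3) {\bf 106} (2013), 163--202; arXiv:1112.2411.

\bibitem[G1]{G1} W.T.~Gowers, {\em A solution to Banach's hyperplane problem}, Bull. London Math. Soc. {\bf 26} (1994), 523--530.

\bibitem[G2]{G2} W.T.~Gowers, {\em A hereditarily indecomposable space with an asymptotic unconditional basis}, in: Geometric aspects of functional analysis, Oper. Theory Adv. Appl. {\bf 77}, Birkh\"auser, 1995.

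\bibitem[G3]{G3} W.T.~Gowers, {\em An infinite Ramsey theorem and some Banach-space dichotomies}, Ann. of Math. (2) {\bf 156} (2002), 797--833.

\bibitem[GM]{GM} W.T.~Gowers and B.~Maurey, {\em The unconditional basic sequence problem}, J. Amer. Math. Soc. {\bf 6} (1993), 851--874.

\bibitem[KL]{KL} D.~Kutzarova and P.-K.~Lin, {\em Remarks about Schlumprecht space}, Proc. Amer. Math. Soc. {\bf 128} (2000), 2059--2068.

\bibitem[S1]{S1} Th.~Schlumprecht, {\em An arbitrarily distortable Banach space}, Israel J. Math. {\bf 76} (1991), 81--95.

\bibitem[S2]{S2} Th.~Schlumprecht, {\em How many operators exist on a Banach space?}, in: Trends in Banach spaces and operator theory, Contemp. Math. {\bf 321}, Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
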